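\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Gradient Flow Maximal Functions in the Full Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the vertical maximal function of the $p$-parabolic flow on $\rn$ contracts the $p$-energy for every $1\le p<\infty$. The data may change sign, and the total variation flow is included. Bortz, Egert and Saari obtained this for $p>2$ and non-negative data. The constant $1$ in the inequality is optimal if and only if $p\le n$. In dimension $n\ge2$, the same condition decides whether $q=p$ and $q=\infty$ are the only exponents for which the $L^q$ norm of the gradient is contracted. The energy inequality extends to all convex submodular energies on $L^2$, and in this setting it has a converse.
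\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $\F$ be a convex energy on an $L^2$ space and let $u(t)=S_tf$ be its gradient flow, that is, the solution to
\begin{equation}\label{eq:flow}
-\dot u\in\partial\F(u),\qquad u(0)=f.
\end{equation}
The energy of $u(t)$ decreases with $t$. Consider the vertical maximal functions
\[
S^{*,T}f:=\sup_{0<t<T}S_tf,\qquad S^*f:=S^{*,\infty}f .
\]
Bortz, Egert and Saari \cite{BES} put forward the principle that $\F(S^*f)\le\F(f)$ should hold as well. Their main theorem confirms it for the $p$-energy $\frac1p\int_\rn|\nabla u|^p$ when $p>2$ and $f\in L^2(\rn)$ is non-negative. They also treat quadratic energies with rough elliptic coefficients. This paper addresses three questions raised by their work.
\begin{itemize}
\item For which energies is the principle true?
\item Is the constant $1$ optimal?
\item Which other norms of the gradient are contracted?
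\end{itemize}

Let $V_p$ be the space of $f\in L^1_{loc}(\rn)$ with $\nabla f\in L^p$. For $p=1$ we allow $\nabla f$ to be a finite measure, and $\|\nabla f\|_1$ is its total variation. We put $\|\nabla f\|_p=\infty$ if $f\notin V_p$. In the first three theorems, $S_t$ is the flow of $\dot u=\Delta_pu:=\Div(|\nabla u|^{p-2}\nabla u)$, which is defined on all of $V_p$ in Section~\ref{sec:pflow}.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, $n\ge1$, $f\in V_p$ and $u(t)=S_tf$. Then either $S^*f=\infty$ almost everywhere, or $S^*f\in V_p$ and
\[
\|\nabla S^*f\|_p^p+p\int_0^\infty\!\!\int_\rn(\dot u_+)^2\,dx\,dt\le\|\nabla f\|_p^p .
\]
The first alternative does not occur if $p<n$, if $f$ is bounded above, or if $f\in L^2$. In the last case we also have
\[
\Big\|\nabla\sup_{t>0}S_tf\Big\|_p^p+\Big\|\nabla\inf_{t>0}S_tf\Big\|_p^p\le\|\nabla f\|_p^p .
\]
\end{theorem}

For $p>n$ the contraction is strict, uniformly in the data. This improves the constant in \cite{BES} whenever $p>\max(2,n)$.

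\begin{theorem}\label{thm:constant}
Let $1\le p<\infty$ and let $c(n,p)$ be the least constant such that $\|\nabla S^*f\|_p\le c(n,p)\|\nabla f\|_p$ for all $f\in V_p\cap L^2$. Then $c(n,p)=1$ if $p\le n$, and $c(n,p)<1$ if $p>n$.
\end{theorem}

Given $n$, $p$ and $T$, we call $q\in[1,\infty]$ \emph{contractive} if $\|\nabla S^{*,T}f\|_q\le\|\nabla f\|_q$ for all $f\in V_p\cap L^2$.

\begin{theorem}\label{thm:q}
Let $1\le p<\infty$ and $0<T\le\infty$.
\begin{enumerate}
\item[(i)] If $n=1$, then every $q$ is contractive.
\item[(ii)] If $n\ge2$, and $p\le n$ or $T<\infty$, then the contractive exponents are exactly $p$ and $\infty$.
\item[(iii)] If $2\le n<p$ and $T=\infty$, then there is $\eps=\eps(n,p)>0$ such that all $q\in[p,p+\eps)\cup\{\infty\}$ are contractive. Every finite contractive exponent satisfies $n\le q\le\frac{n(p-1)}{n-1}$.
\end{enumerate}
All counterexamples can be taken non-negative and in $C_c^\infty(\rn)$.
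\end{theorem}

We do not determine the value of $c(n,p)$ for $p>n$, nor the exact set of exponents in (iii).

Theorem~\ref{thm:main} is an instance of a general fact. By an \emph{energy} we mean a convex, lower semicontinuous functional $\F:L^2(X)\to[0,\infty]$, not identically infinite, where $X$ is a $\sigma$-finite measure space. It is \emph{submodular} if
\begin{equation}\label{eq:submod}
\F(u\vee v)+\F(u\wedge v)\le\F(u)+\F(v)\qquad(u,v\in L^2),
\end{equation}
where $\vee$ and $\wedge$ are the pointwise maximum and minimum.

\begin{theorem}\label{thm:abstract}
If $\F$ is a submodular energy, then $\F(S^{*,T}f)\le\F(f)$ for all $f$ of finite energy and all $T<\infty$, and also for $T=\infty$ if $S^*f\in L^2$. Conversely, let $\F$ be an energy such that this conclusion holds for each of the energies $\F+\lambda\|\cdot-g\|_2^2$, where $\lambda>0$ and $g\in L^2$, with its own flow. Then $\F$ is submodular.
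\end{theorem}

These perturbations preserve \eqref{eq:submod}, so the theorem characterizes submodularity. The last result contains the heat and Poisson theorems of \cite{BES} and sharpens the second of them.

\begin{theorem}\label{thm:forms}
Let $\E(f)=\|(-L)^{1/2}f\|_2^2$ be a symmetric Dirichlet form on $L^2(X)$ and let $f$ be in its domain. Then $H^*f:=\sup_{t>0}e^{tL}f$ and $P^*f:=\sup_{t>0}e^{-t(-L)^{1/2}}f$ satisfy
\[
\E(H^*f)\le\E(f),\qquad \E(P^*f)\le\big\|\big((-L)^{1/2}f\big)_+\big\|_2^2\le\E(f).
\]
\end{theorem}

The Sobolev theory of maximal functions began with Kinnunen \cite{Kin}. Aldaz and P\'erez L\'azaro \cite{AP} showed that the uncentred Hardy--Littlewood operator on the line diminishes variation. Besides \cite{BES}, the closest earlier work is that of Carneiro and Svaiter \cite{CS}, continued in \cite{CFS}. For the heat flow they proved contractivity for all $q$ if $n=1$, and for $q\in\{2,\infty\}$ if $n\ge2$. Theorem~\ref{thm:q} shows that their list is complete. The failure at $q=1$ can already be seen from the coarea formula; see \cite{CW} for a quantitative version for the Hardy--Littlewood operator. Boundedness at $q=1$ with some constant is a different problem, treated for centred balls in the recent preprints \cite{OAI,Long}, and we do not consider it. That \eqref{eq:submod} characterizes order preserving flows is known from \cite{Bar,CG}.

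Here is an outline of the method. The proofs in \cite{CS,BES} show that the maximal function is a subsolution on the detachment set $\{S^*f>f\}$. In \cite{BES} this rests on local regularity and on finite speed of propagation, and the latter fails for $p\le2$. We instead build the maximal function by adding one time slice after another and estimate each step with \eqref{eq:submod}. This gives a chain rule inequality for running maxima (Lemma~\ref{lem:chain}), which needs no regularity theory. Applied backwards in time, it shows that $\F(f)-\F(S^*f)$ controls all the energy dissipated at a point before the maximum in time is reached there. For $p>n$ we bound the remaining dissipation by testing the equation with wide cut-off functions, whose energy is small in this range. Most of the counterexamples come from making a small dent in a $p$-superharmonic function, shaped so that filling it raises the $q$-energy.

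\section{Energy functionals}\label{sec:energy}

\noindent All functions are real-valued, $a_\pm:=(\pm a)\vee0$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$.

\subsection{Gradient flows}
Let $\F$ be an energy. We write $\xi\in\partial\F(u)$ if $\F(u)<\infty$ and $\F(v)\ge\F(u)+\langle\xi,v-u\rangle$ for all $v\in L^2$. For $\tau>0$, the resolvent $J_\tau g$ is the unique minimizer of $\F+\frac1{2\tau}\|\cdot-g\|_2^2$. It satisfies $(g-J_\tau g)/\tau\in\partial\F(J_\tau g)$.

\begin{proposition}[Chapters III and IV in \cite{Bre}]\label{prop:brezis}
If $\F(f)<\infty$, then there is a unique $u$ that belongs to $W^{1,2}(0,T;L^2)$ for all finite $T$ and satisfies \eqref{eq:flow} for a.e.\ $t$. For every $t>0$ we have $u(t)=\lim_{k\to\infty}J_{t/k}^kf$ in $L^2$ and
\begin{equation}\label{eq:energy}
\F(u(t))+\int_0^t\|\dot u\|_2^2\,ds=\F(f).
\end{equation}
\end{proposition}

Integrating the subgradient inequality in time gives
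\begin{equation}\label{eq:evi}
\tfrac12\|u(t)-v\|_2^2-\tfrac12\|f-v\|_2^2\le\int_0^t\big(\F(v)-\F(u(s))\big)\,ds\qquad(v\in L^2).
\end{equation}

\subsection{Running maxima}
For $u\in W^{1,2}(0,T;L^2)$ we use the representative $u(t,x)=u(0,x)+\int_0^t\dot u(s,x)\,ds$, which is absolutely continuous in $t$ for a.e.\ $x$. Suprema in time may thus be taken over rational times, and they agree a.e.\ with those of any other representative that is continuous in $t$. Given $v\in L^2$ with $v\ge u(0)$, put
\begin{equation}\label{eq:N}
N(t):=v\vee\max_{0\le s\le t}u(s).
\end{equation}
Then $0\le N(t)-N(s)\le\int_s^t\dot u_+$ for $s<t$, so $N\in W^{1,2}(0,T;L^2)$. For fixed $x$, the function $N$ is locally constant where $N>u$, and $\dot N=\dot u$ a.e.\ where $N=u$. Hence
\begin{equation}\label{eq:Ndot}
\dot N=\dot u\,\one_{\{u=N\}}\ge0\quad\text{a.e.}
\end{equation}

\subsection{Examples}
Functionals of the form $\int F(x,\nabla u)\,dx$ satisfy \eqref{eq:submod}, since at almost every point the gradients of $u\vee v$ and $u\wedge v$ are those of $u$ and $v$ in some order. The total variation and the area functional inherit \eqref{eq:submod} by smooth approximation. Dirichlet forms satisfy it because
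\[
\E(u\vee v)+\E(u\wedge v)=\tfrac12\E(u+v)+\tfrac12\E(|u-v|)\le\E(u)+\E(v).
\]
Further examples are the nonlocal energies $\iint\Phi(u(x)-u(y))k(x,y)\,dx\,dy$ with $\Phi\ge0$ convex and $k\ge0$, such as that of the fractional $p$-Laplacian.

\section{The energy of a running maximum}

\noindent The following lemma applies to any curve of sufficient regularity, whether or not it solves an equation.

\begin{lemma}\label{lem:chain}
Let $\F$ be a submodular energy and $T<\infty$. Let $u\in W^{1,2}(0,T;L^2)$ and $\xi\in L^2(0,T;L^2)$ satisfy $\xi(t)\in\partial\F(u(t))$ for a.e.\ $t$. If $v\in L^2$, $v\ge u(0)$ and $N$ is given by \eqref{eq:N}, then
\[
\F(N(T))\le\F(v)+\int_0^T\langle\xi,\dot N\rangle\,dt .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Choice of a grid.} Extend $\xi$ by zero. For $0<\theta<h<T$ let $t_1<\dots<t_m$ be the points of $\theta+h\mathbb Z$ in $(0,T]$ and let $t_0=0$. Define $\xi_h:=\xi(t_k)$ on $(t_{k-1},t_k]$ and $\xi_h:=0$ after $t_m$. The average of $\int_0^T\|\xi_h-\xi\|_2^2\,dt$ over $\theta\in(0,h)$ equals
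\[
\frac1h\int_0^h\!\!\int_0^T\|\xi(t+s)-\xi(t)\|_2^2\,dt\,ds,
\]
which tends to zero with $h$. So we can choose $\theta=\theta(h)$ such that $\xi_h\to\xi$ in $L^2(0,T;L^2)$ and $\xi(t_k)\in\partial\F(u(t_k))$ for all $k\ge1$.

\step{Step 2: The discrete inequality.} Put $N_0:=v$ and $N_k:=N_{k-1}\vee u(t_k)$. Note that $u(t_k)-(N_{k-1}\wedge u(t_k))=N_k-N_{k-1}$. By \eqref{eq:submod} and the subgradient inequality,
\begin{align*}
\F(N_k)&\le\F(N_{k-1})+\F(u(t_k))-\F(N_{k-1}\wedge u(t_k))\\
&\le\F(N_{k-1})+\langle\xi(t_k),N_k-N_{k-1}\rangle .
\end{align*}
Here all terms are finite if $\F(v)<\infty$, as we may assume. Let $N^h$ be the piecewise affine function with $N^h(t_k)=N_k$ that is constant after $t_m$. Summation gives
\begin{equation}\label{eq:discrete}
\F(N^h(T))\le\F(v)+\int_0^T\langle\xi_h,\dot N^h\rangle\,dt .
\end{equation}

\step{Step 3: The limit.} Since $N_{k-1}\ge u(t_{k-1})$, we have $0\le N_k-N_{k-1}\le\int_{t_{k-1}}^{t_k}|\dot u|$. Thus $\dot N^h$ is bounded in $L^2(0,T;L^2)$. Continuity of $u(\cdot,x)$ and dominated convergence give $N^h(t)\to N(t)$ in $L^2$ for every $t$. It follows that $\dot N^h\to\dot N$ weakly. As $\xi_h\to\xi$ strongly and $\F$ is lower semicontinuous, we can let $h\to0$ in \eqref{eq:discrete}.
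\end{proof}

We call $f$ a \emph{superminimizer} if $\F(f)\le\F(f+\psi)$ for all non-negative $\psi\in L^2$. For $u(t)=S_tf$ and $T\le\infty$ let
\[
Q_T:=\{(t,x): 0<t<T,\ u(t,x)<u(s,x)\text{ for some }s\in(t,T)\}.
\]
This set contains almost every point of $(0,T)\times X$ at which $\dot u>0$.

\begin{proposition}\label{prop:max}
Let $\F$ be a submodular energy, $\F(f)<\infty$, $u(t)=S_tf$, $T<\infty$ and $M=S^{*,T}f$. Then
\begin{enumerate}
\item[(a)] $\F(M)+\iint_{Q_T}\dot u^2\le\F(f)$;
\item[(b)] $\F(M)+\F(\inf_{0<t<T}u(t))\le\F(f)+\F(u(T))$;
\item[(c)] $\F(M)\le\F(v)$ whenever $f\le v\le M$;
\item[(d)] $\|M-f\|_2^2\le T(\F(f)-\F(M))$;
\item[(e)] $\langle M-f,\psi\rangle\ge\int_0^t(\F(u(s))-\F(f+\psi))\,ds$ for $0\le\psi\in L^2$ and $t\le T$.
\end{enumerate}
Moreover, $M=f$ if and only if $f$ is a superminimizer.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:chain} to $\tilde u(t):=u(T-t)$ with $v=u(T)$ and $\xi=\partial_t\tilde u$. By \eqref{eq:Ndot} we get
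\[
\F(M)\le\F(u(T))+\iint_{((0,T)\times X)\setminus Q_T}\dot u^2,
\]
and (a) follows from \eqref{eq:energy}. In particular, $\F(M)+\int_0^T\|\dot u_+\|_2^2\le\F(f)$. This gives (d), because $0\le M-f\le\int_0^T\dot u_+$. The same inequality for the submodular energy $v\mapsto\F(-v)$ reads $\F(\inf_{0<t<T}u(t))+\int_0^T\|\dot u_-\|_2^2\le\F(f)$. Adding the two and using \eqref{eq:energy} gives (b).

For (c), apply the lemma to $u$ with $\xi=-\dot u$, so that $\langle\xi,\dot N\rangle=-\|\dot N\|_2^2$ and $N(T)=M$. Part (e) follows from \eqref{eq:evi} with $v=f+\psi$. Finally, if $f$ is a superminimizer, then $M=f$ by (d). For the converse, divide (e) by $t$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
The direct part follows from Proposition~\ref{prop:max}(a) and, for $T=\infty$, from lower semicontinuity.

For the converse, let $\tau>0$ and $g\le h$ in $L^2$. Put $\mathcal G:=\F+\frac1{2\tau}\|\cdot-g\|_2^2$ and $f:=J_\tau h$. Since $(h-f)/\tau\in\partial\F(f)$, every $v\ge f$ satisfies
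\[
\mathcal G(v)-\mathcal G(f)\ge\tfrac1\tau\langle h-g,v-f\rangle+\tfrac1{2\tau}\|v-f\|_2^2\ge\tfrac1{2\tau}\|v-f\|_2^2 .
\]
Let $u$ be the flow of $\mathcal G$ from $f$. Taking for $v$ its truncated maximal functions, we see from the hypothesis that $u(t)\le f$ for all $t$. By \eqref{eq:evi} we have $\mathcal G(u(t))\to\min\mathcal G$, so $u(t)\to J_\tau g$ by strong convexity. Thus $J_\tau g\le J_\tau h$.

It is known that this order preservation implies \eqref{eq:submod}, and we recall why. The envelope $\F_\tau(g):=\min(\F+\frac1{2\tau}\|\cdot-g\|_2^2)$ is differentiable with gradient $(g-J_\tau g)/\tau$, and it increases to $\F$ as $\tau\to0$ \cite[Proposition~2.11]{Bre}. Given $u,v\in L^2$, let $a=u\wedge v$, $\phi=u-a$ and $\psi=v-a$. Then $\phi,\psi\ge0$ and $\langle\phi,\psi\rangle=0$, so that
\begin{multline*}
\F_\tau(u\vee v)-\F_\tau(v)-\F_\tau(u)+\F_\tau(a)\\
=-\frac1\tau\int_0^1\langle J_\tau(a+\psi+s\phi)-J_\tau(a+s\phi),\phi\rangle\,ds\le0 .
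\end{multline*}
Letting $\tau\to0$ gives \eqref{eq:submod}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:chain} yields $\F(\max_{t\le T}u(t))\le\F(u(0))$ as soon as $\xi\dot u\le0$ pointwise. For example, the upper envelope of a smooth mean curvature flow of graphs over the torus has area at most that of the initial graph.
\end{remark}

\section{The gradient flow of $p$-energy}\label{sec:pflow}

\noindent Let $1\le p<\infty$. The functional $\F_p(v):=\frac1p\|\nabla v\|_p^p$ is convex, submodular and lower semicontinuous on $L^1_{loc}(\rn)$. For $f\in V_p$, the map $w\mapsto\F_p(f+w)$ is therefore a submodular energy on $L^2$ that is finite at $0$. We define $S_tf$ and $J_\tau f$ by working in the affine space $f+L^2$, where Propositions~\ref{prop:brezis} and~\ref{prop:max} apply. For $p=1$ this is the total variation flow. For $p>1$, the function $u(t)=S_tf$ satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:weak}
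\int_\rn\dot u\psi+|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\,dx=0\qquad(\psi\in V_p\cap L^2).
\end{equation}
For $p>2$ and $f\in L^2$ it is thus the unique energy solution of \cite{BES}.

The flow fixes constants and commutes with translations, with the addition of constants and with a change of sign. For $a,b>0$ we have $S_t(af(b\,\cdot))=a(S_{a^{p-2}b^pt}f)(b\,\cdot)$. In particular, $S^*$ commutes with dilations and positive multiples.

\begin{lemma}\label{lem:comparison}
If $f,g\in V_p$ and $f\le g$, then $J_\tau f\le J_\tau g$ and $S_tf\le S_tg$. Consequently, $J_\tau$, $S_t$ and $S^{*,T}$ (when finite) increase neither uniform distances nor Lipschitz constants.
\end{lemma}

\begin{proof}
Let $v=J_\tau f$, $w=J_\tau g$ and $\psi=(v-w)_+$. Then $\psi\le|v-f|+|w-g|\in L^2$, and
\[
0\ge\F_p(v-\psi)-\F_p(v)+\F_p(w+\psi)-\F_p(w)\ge\tfrac1\tau\langle v-f+g-w,\psi\rangle\ge\tfrac1\tau\|\psi\|_2^2 .
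\]
So $v\le w$, and Proposition~\ref{prop:brezis} transfers this to $S_t$. The remaining claims follow by adding constants and translating.
\end{proof}

\begin{remark}\label{rem:approx}
Let $f\in V_p$ be continuous and vanish at infinity. Mollifying $(f-\frac1k)_+-(f+\frac1k)_-$ gives $f_k\in C_c^\infty$, non-negative if $f$ is, with $f_k\to f$ uniformly and $\|\nabla f_k\|_q\le\|\nabla f\|_q$ for all $q$. Then $S^{*,T}f_k\to S^{*,T}f$ uniformly for every $T\le\infty$, and hence $\|\nabla S^{*,T}f\|_q\le\liminf_k\|\nabla S^{*,T}f_k\|_q$.
\end{remark}

We shall use the Gagliardo--Nirenberg--Sobolev inequality
\begin{equation}\label{eq:GN}
\|v\|_r\le C\|\nabla v\|_p^\alpha\|v\|_2^{1-\alpha}\qquad(v\in V_p\cap L^2).
\end{equation}
Here $r=\frac{np}{n-p}$ and $\alpha=1$ if $p<n$, while $r=4$ and $\alpha=(2+\frac4n-\frac4p)^{-1}$ if $p\ge n$.

\begin{lemma}\label{lem:decay}
Let $f\in V_p\cap L^2$. Then $\|S_tf\|_2\le\|f\|_2$ and $\F_p(S_tf)\le\|f\|_2^2/(2t)$. The norm $\|\sup_{t\ge1}S_tf\|_r$ is bounded in terms of $n$, $p$ and an upper bound for $\|f\|_2$. If $f$ is Lipschitz, then $S_tf\to0$ uniformly as $t\to\infty$.
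\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:evi} with $v=0$. For $k\ge0$ let $m_k:=S^{*,2^k}S_{2^k}f$ be the supremum over $2^k\le t\le2^{k+1}$. Proposition~\ref{prop:max}(a) and (d) give $\F_p(m_k)\le2^{-k}\|f\|_2^2$ and $\|m_k\|_2\le2\|f\|_2$. By \eqref{eq:GN}, the norms $\|m_k\|_r$ decay geometrically, and we sum them. Similarly $\|S_tf\|_r\to0$, which implies uniform convergence when the Lipschitz constants are bounded.
\end{proof}

Local theory is needed only for the strict inequalities in the range $p>n$. We use the comparison principle for continuous weak solutions on bounded cylinders, obtained as usual by testing with the positive part of their difference, and the following two facts.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item[(a)] Let $p>\max(1,\frac{2n}{n+2})$ and let $u$ be a weak solution to $\dot u=\Delta_pu$ in $(0,2)\times B(0,1)$ with $|u|\le A$. Then $\nabla u$ is continuous and $|\nabla u(1,0)|\le C(n,p,A)$.
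\item[(b)] If $p>2$ and $f\in V_p$ is bounded and compactly supported, then for each finite $T$ the functions $S_tf$, $t\le T$, are supported in a common ball.
\end{enumerate}
\end{proposition}

Part (a) is the gradient estimate of DiBenedetto and Friedman \cite{DF84,DF85} combined with the Caccioppoli inequality; see Chapters VIII and IX in \cite{DiB}. Part (b) is Theorem~2 in \cite{DH}.

\begin{lemma}\label{lem:cone}
Let $p>n$, $p'=p/(p-1)$, and let $f\in V_p$ be bounded and Lipschitz.
\begin{enumerate}
\item[(a)] If $|f(y)|\le1+|y|$ for all $y$, then $|S_tf(y)|\le2+|y|^{p'}+n(p')^{p-1}t$.
\item[(b)] Let $x\in\rn$, $c\in\mathbb R$ and $t,\mu>0$. If $|f(y)-c|\le\mu^{p/2}\sqrt t+\mu|y-x|$ for all $y$, then, with $C=C(n,p)$,
\[
|S_tf(x)-f(x)|\le C\mu^{p/2}\sqrt t,\qquad|\nabla S_tf(x)|\le C\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The majorant in (a) solves the equation, dominates $|f|$ at $t=0$, and exceeds $\|f\|_\infty$ for large $|y|$. So (a) follows by comparison. For (b) put $\rho=\mu^{p/2-1}\sqrt t$. The function $(s,y)\mapsto(S_{ts}f(x+\rho y)-c)/(\mu\rho)$ is the flow of a datum as in (a). Apply (a) and Proposition~\ref{prop:local}(a) to it.
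\end{proof}

\section{$p$-energy of the maximal function}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The alternative.} The functions $M_T:=S^{*,T}f$ increase to $S^*f$, and by Proposition~\ref{prop:max}(a),
\begin{equation}\label{eq:finiteT}
\F_p(M_T)+\iint_{Q_T}\dot u^2\le\F_p(f).
\end{equation}
Let $a_T$ be the average of $M_T$ over the unit ball. By Poincar\'e's inequality, $M_T-a_T$ is bounded in $L^1(B)$ for every ball $B$. If $a_T\to\infty$, then Chebyshev's inequality gives $S^*f=\infty$ a.e. Otherwise $M_T\to S^*f$ in $L^1_{loc}$ by monotone convergence. In that case \eqref{eq:finiteT} also holds for $T=\infty$, which implies the asserted inequality.

\step{Step 2: Finiteness.} If $f$ is bounded above, then so is $S^*f$, by Lemma~\ref{lem:comparison}. If $f\in L^2$, then $S^*f\in L^2+L^r$ by Lemma~\ref{lem:decay}. If $p<n$, then for each $v\in V_p$ there is a constant $c_v$ with $\|v-c_v\|_r\le C\|\nabla v\|_p$. Since $M_T-f\in L^2$, we have $c_{M_T}=c_f$, and hence $S^*f-c_f\in L^r$.

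\step{Step 3: The two-sided bound.} If $f\in L^2$, then $\inf_tS_tf=-S^*(-f)$ is locally integrable as well, and $\F_p(S_Tf)\to0$. Let $T\to\infty$ in Proposition~\ref{prop:max}(b).
\end{proof}

\begin{remark}
The first alternative cannot be omitted. If $p\ge n$ and $p>1$, then $f=\log\log(e+|x|^2)$ belongs to $V_p$. For every $k$ we have $S_tf\ge k-S_t((k-f)_+)$, and the right-hand side tends to $k$ by Lemma~\ref{lem:decay}.
\end{remark}

\begin{corollary}\label{cor:min}
If $f\in V_p$, $S^*f$ is finite and $f\le v\le S^*f$, then $\|\nabla S^*f\|_p\le\|\nabla v\|_p$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:max}(c) gives $\F_p(M_T)\le\F_p(v\wedge M_T)$. By submodularity, $\F_p(v\vee M_T)\le\F_p(v)$. Let $T\to\infty$.
\end{proof}

\section{The best constant}\label{sec:constant}

\noindent From now on, $\chi$ is a fixed smooth non-increasing function with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. We identify radial functions with their profiles in $\rho=|x|$.

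\subsection{The case $p\le n$}
Put
\[
U_1:=(1-|x|^2)_+^2,\qquad U_s:=(1+|x|^{s/(s-1)})^{1-n/s}\quad(1<s<n).
\]
Each $U_s$ is Lipschitz, vanishes at infinity and belongs to $V_q$ for all $q\ge s$.

\begin{lemma}\label{lem:bubble}
Let $1\le s<n$. If $v\ge U_s$, $v\ne U_s$ and $|\{v>\lambda\}|<\infty$ for all $\lambda>0$, then $\|\nabla v\|_s>\|\nabla U_s\|_s$.
\end{lemma}

\begin{proof}
For $s>1$, the sharp Sobolev inequality applies to $v$ and is an equality for $U_s$ \cite{Aub,Tal}, while $v$ has the larger $L^{ns/(n-s)}$ norm. For $s=1$, use the coarea formula and the isoperimetric inequality, noting that the superlevel sets of $U_1$ are balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant} for $p\le n$]
We know that $c(n,p)\le1$. If $p<n$, then $U_p$ is a superminimizer of $\F_p$ by the lemma. The same is true of $U_1$ if $p=n=1$, since every majorant of $U_1$ in $L^2$ has variation at least $2$. Thus $S^*U_p=U_p$, and Remark~\ref{rem:approx} gives $c(n,p)=1$.

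Let $p=n\ge2$. For $0<\eps<1$ let $g$ be the compactly supported radial Lipschitz function with $g'(\rho)=-\rho^{-1}\chi(\rho)\one_{\{\rho>\eps\}}$. As $\eps\to0$, the norm $\|g\|_2$ stays bounded and $\F_n(g)\to\infty$. For Lipschitz $w\ge0$, convexity and integration by parts along rays give
\[
\F_n(g+w)\ge\F_n(g)-C\int_{B(0,2)}w\,dx,
\]
with $C$ independent of $\eps$. Together with Proposition~\ref{prop:max}(d), this yields $\|S^{*,1}g-g\|_2\le C$. By Lemma~\ref{lem:decay}, $S^*g-g$ is therefore bounded in $L^1(B(0,2))$. Hence $\F_n(S^*g)\ge\F_n(g)-C$, and $c(n,n)=1$.
\end{proof}

\subsection{The case $p>n$}
In this subsection, constants $c,C>0$ depend only on $n$ and $p$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and $s=(n+p)/2$. For a Lipschitz function $v$ put $\Lambda_v:=C_0(\mathcal M|\nabla v|^s)^{1/s}$. This function is bounded and lower semicontinuous. If $C_0$ is large enough, then $|\nabla v|\le\Lambda_v$ a.e., and Morrey's inequality and the maximal theorem give
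\begin{equation}\label{eq:morrey}
|v(y)-v(z)|\le\Lambda_v(z)|y-z|\quad(y,z\in\rn),\qquad\|\Lambda_v\|_q\le C\|\nabla v\|_q\quad(q\ge p).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:constant} for $p>n$]
Functions in $V_p\cap L^2$ are continuous and vanish at infinity. By Remark~\ref{rem:approx} and homogeneity, we may assume that $f\in C_c^\infty$ and $\|\nabla f\|_p=1$. Put
\[
u(t):=S_tf,\qquad D(t):=u(t)-f,\qquad w:=S^*f-f,\qquad G:=\F_p(f)-\F_p(S^*f).
\]
Then $w$ is non-negative and Lipschitz, and $D\le w$. We have to show that $G\ge c$. Double integrals are over $(0,\infty)\times\rn$, and the parameters $\delta\in(0,1)$ and $A\ge1$ will be fixed at the end.

\step{Step 1: A square function.} For a.e.\ $t$, the subgradient inequality gives
\[
\F_p(u(t))-\F_p(u(2t))\le\|\dot u(t)\|_2\big(\|D(t)\|_2+\|D(2t)\|_2\big).
\]
Integrate against $dt/t$. Since $\F_p(u(t))$ decreases from $1/p$ to $0$, the left-hand side yields $(\log2)/p$. By the Cauchy--Schwarz inequality and \eqref{eq:energy},
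\begin{equation}\label{eq:square}
1\le C\iint\frac{D^2}{t^2}.
\end{equation}

\step{Step 2: Quantities controlled by $G$.} Corollary~\ref{cor:min} gives
\[
\|\tfrac12\nabla(f+S^*f)\|_p^p\ge\|\nabla S^*f\|_p^p=1-pG .
\]
By uniform convexity of $L^p$, we get $\|\nabla w\|_p\le\omega(G)$, where $\omega$ depends only on $n$ and $p$, and $\omega(G)\to0$ as $G\to0$.

Let $b(x)\in[0,\infty]$ be the first time at which $u(\cdot,x)$ reaches $S^*f(x)$, and let $g(x):=\int_0^{b(x)}\dot u^2\,dt$. Since $\{0<t<b(x)\}\subset Q_\infty$, inequality \eqref{eq:finiteT} for $T=\infty$ gives $\int g\le G$. By Hardy's inequality, $\int_0^bD^2t^{-2}\,dt\le4g$. If $b=0$, then $w=0$. If $0<b<\infty$, then $w^2=(\int_0^b\dot u)^2\le bg$. In all cases, $\int_b^\infty w^2t^{-2}\,dt\le g$. As $|D|\le2Aw$ on the set $\{D\ge-2Aw\}$, we conclude that
\begin{equation}\label{eq:upperpart}
\iint_{\{D\ge-2Aw\}}\frac{D^2}{t^2}\le8A^2G .
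\end{equation}

\step{Step 3: Pointwise bounds.} Let $\lambda$ range over $2^{\mathbb Z}$. The sets $\Omega_\lambda:=\{\Lambda_f>\lambda\}$ are open, have finite measure, and are empty for large $\lambda$. Define
\[
d_\lambda(x):=\dist(x,\Omega_\lambda^c),\qquad a_\lambda(t):=\lambda^{p/2}\sqrt t,\qquad\theta(t,x):=\inf_\lambda\big(\lambda d_\lambda(x)+a_\lambda(t)\big).
\]
If $z\in\Omega_\lambda^c$ is nearest to $x$, then $|f(y)-f(z)|\le\lambda d_\lambda(x)+\lambda|y-x|$ by \eqref{eq:morrey}. So Lemma~\ref{lem:cone}(b) applies with the number $\mu\ge\lambda$ defined by $\mu^{p/2}\sqrt t=\lambda d_\lambda(x)+a_\lambda(t)$. Taking the infimum over $\lambda$, we get $|D|\le C\theta$ and $|\nabla u|^p\le C\theta^2/t$. The function $\theta$ is non-decreasing in $t$, and choosing $\lambda\in[\Lambda_f(x),2\Lambda_f(x))$ shows that $\theta^2/t\le(2\Lambda_f)^p$. Hence the averaged flux $\sigma(t):=\frac1t\int_0^t|\nabla u|^{p-2}\nabla u\,ds$ satisfies
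\begin{equation}\label{eq:sigma}
|\sigma|\le C(\theta^2/t)^{1/p'}\le C\Lambda_f^{p-1}.
\end{equation}

\step{Step 4: A slowly varying majorant.} The function
\[
\rho_\lambda(x):=\sup_y\big(d_\lambda(y)-\delta|x-y|\big)
\]
is a $\delta$-Lipschitz majorant of $d_\lambda$. The set $O_\lambda:=\{\rho_\lambda>0\}$ is the union of the balls $B(y,d_\lambda(y)/\delta)$, and $B(y,d_\lambda(y))\subset\Omega_\lambda$. By Vitali's covering lemma, $|O_\lambda|\le C\delta^{-n}|\Omega_\lambda|$. The sum $\Gamma:=\sum_\lambda\lambda\one_{O_\lambda}$ is comparable to its largest term, so
\begin{equation}\label{eq:Gamma}
\|\Gamma\|_p^p\le C\delta^{-n}\sum_\lambda\lambda^p|\Omega_\lambda|\le C\delta^{-n}.
\end{equation}
Put $\Theta:=C_1\sum_\lambda\min\{(2\lambda\rho_\lambda-a_\lambda)_+,a_\lambda\}$. We claim that for a suitable $C_1=C_1(n,p)$,
\begin{equation}\label{eq:Theta}
\theta+|D|\le\Theta\le C\sqrt t\,\Gamma^{p/2},\qquad\int_0^\infty|\nabla\Theta|\,\frac{dt}t\le C\delta\Gamma .
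\end{equation}
Fix $(t,x)$. If no $\lambda$ satisfies $\lambda d_\lambda\ge a_\lambda$, then $\theta=0$. Otherwise take the largest such $\lambda$. Its summand equals $a_\lambda$, while $\theta\le2a_{2\lambda}\le Ca_\lambda$. This proves the lower bound for $\Theta$. The upper bound holds because each summand is at most $a_\lambda\one_{O_\lambda}$. Finally, the gradient of a summand is at most $2\delta\lambda$, and it vanishes a.e.\ unless $\lambda\rho_\lambda<a_\lambda<2\lambda\rho_\lambda$. This condition forces $x\in O_\lambda$ and confines $t$ to an interval of logarithmic length $\log4$. This proves \eqref{eq:Theta}. It also shows that $\Theta(t)$ is Lipschitz with $|\nabla\Theta(t)|\le C\Gamma$, so that $\Theta(t)\in V_p\cap L^2$.

\step{Step 5: Testing the equation.} Let $\psi:=\min\{2(\Theta-Aw)_+,\Theta\}$. Then $\psi(t)\in V_p\cap L^2$ and
\[
|\nabla\psi|\le2|\nabla\Theta|+2A|\nabla w|\one_{\{Aw<\Theta<2Aw\}}.
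\]
Where $D<-2Aw$, we have $\psi=\Theta\ge|D|$. Integrating \eqref{eq:weak} over $(0,t)$ with the fixed test function $\psi(t)$ gives $\int D_-\psi=\int D_+\psi+t\int\sigma\cdot\nabla\psi$. Since $D_+\le w$, we obtain
\begin{equation}\label{eq:lowerpart}
\iint_{\{D<-2Aw\}}\frac{D^2}{t^2}\le\iint\frac{w\psi}{t^2}+2\iint\frac{|\sigma||\nabla\Theta|}t+2A\iint_{\{Aw<\Theta<2Aw\}}\frac{|\sigma||\nabla w|}t .
\end{equation}
By \eqref{eq:sigma}, \eqref{eq:Theta} and \eqref{eq:Gamma}, the middle term is at most
\[
C\delta\int\Lambda_f^{p-1}\Gamma\,dx\le C\delta^{1-n/p}.
\]
In the other two terms, only points with $w>0$ and $\Theta>Aw$ contribute. By \eqref{eq:Theta}, they satisfy $\Gamma>0$ and $t>t_0(x):=c(Aw)^2\Gamma^{-p}$. The first term is thus at most
\[
C\int w\,\Gamma^{p/2}\int_{t_0}^\infty t^{-3/2}\,dt\,dx\le\frac CA\int\Gamma^p\,dx\le\frac{C\delta^{-n}}A .
\]
In the third term we have $\theta\le2Aw$. By the first bound in \eqref{eq:sigma}, this term is at most
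\[
CA\int|\nabla w|\int_{t_0}^\infty\Big(\frac{(Aw)^2}t\Big)^{1/p'}\frac{dt}t\,dx\le CA\int|\nabla w|\,\Gamma^{p-1}\,dx\le CA\delta^{-n}\omega(G).
\]
Combining \eqref{eq:square}, \eqref{eq:upperpart} and \eqref{eq:lowerpart}, we arrive at
\[
1\le C\big(\delta^{1-n/p}+\delta^{-n}A^{-1}+A\delta^{-n}\omega(G)+A^2G\big).
\]
As $p>n$, we can fix first $\delta$ and then $A$ so that the first two terms contribute at most $1/2$. It follows that $G\ge c$.
\end{proof}

\section{$q$-energy of the maximal function}

\noindent This section contains the proof of Theorem~\ref{thm:q}. The exponents $p$ and $\infty$ are always contractive, by \eqref{eq:finiteT} and Lemma~\ref{lem:comparison}. So let $q\ne p$ be finite.

\subsection{The real line}
Let $n=1$ and $f\in V_p\cap V_q$. By lower semicontinuity it suffices to consider $T<\infty$. One of $p$ and $q$ exceeds $1$, so $f$ is locally absolutely continuous. The primitives of $f'\one_{\{|f'|\le k\}}$ that agree with $f$ at $0$ converge uniformly to $f$. By Lemma~\ref{lem:comparison} we may thus assume that $f$ is Lipschitz, and then so is $M:=S^{*,T}f$.

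For $p>1$ we use convexity on the detachment set, as in \cite{CS}. Let $I$ be a component of $\{M>f\}$ and $0\le\psi\in C_c^\infty(I)$. Proposition~\ref{prop:max}(c) with $v=M-\eps\psi$ and $\eps\to0$ gives $\int|M'|^{p-2}M'\psi'\le0$. So $M'$ is non-decreasing on $I$, and so is the bounded function $\gamma:=|M'|^{q-1}\operatorname{sgn}M'$. For $[a,b]\subset I$ we get
\[
\frac1q\int_a^b\big(|M'|^q-|f'|^q\big)\,dx\le\int_a^b\gamma\,(M-f)'\,dx\le\big[\gamma\,(M-f)\big]_a^b .
\]
The function $M-f$ is Lipschitz and in $L^2$, so it tends to zero at both ends of $I$, whether or not they are finite. Hence $\int_I|M'|^q\le\int_I|f'|^q$. On $\{M=f\}$ we have $M'=f'$ a.e.

For $p=1$ we use the pointwise bound $|(S_tf)'|\le|f'|$. Estimates of this kind go back to \cite{BCNO,BF}, and we include a proof. The function $v=J_\tau f$ is Lipschitz, and we claim that it is locally constant on $\{v>f\}$. If not, then after a reflection there is $[a,b]\subset\{v>f\}$ with $v(a)<v(b)$. Subtract $\one_{[a,b]}\min\{(v-v(a))_+,\eps\}$ from $v$, where $\eps$ is small. This lowers the variation on $(a,b)$ by at least $\eps$, creates one jump of size $\eps$, and strictly lowers $\|v-f\|_2$. That contradicts the definition of $v$. Likewise, $v$ is locally constant on $\{v<f\}$, and so $|v'|\le|f'|$ a.e. By Proposition~\ref{prop:brezis}, $|S_tf(y)-S_tf(x)|\le\int_x^y|f'|$ for $x<y$. This bound passes to $M$, and part (i) is proved.

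\subsection{Counterexamples}
Let $n\ge2$. We show that $q$ is not contractive if $T<\infty$, if $\min(p,q)<n$, or if $q>\frac{n(p-1)}{n-1}$. This covers all the negative assertions in (ii) and (iii).

\begin{lemma}\label{lem:dent}
Let $K$ be smooth near $x_0$, with $\nabla K(x_0)\ne0$ and $D^2K(x_0)$ negative definite. Then there are a ball $B$ centred at $x_0$ and $0\le\varphi\in C_c^\infty(B)$, both arbitrarily small, such that $f:=K-\varphi$ satisfies
\[
\nabla f\ne0\ \text{ and }\ \Delta_qf<0\ \text{ on }\overline B,\qquad\Delta_pf(x_0)>0 .
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and that $\nabla K(0)$ is parallel to the first axis. For $s\ge1$ put $L_s:=\Delta+(s-2)\partial_1^2$ and $\kappa_s:=-L_sK(0)>0$. The polynomial $P=a(x_1^2-(q-1)x_2^2)$ satisfies $L_qP=0$ and $L_pP=2a(p-q)$. Choose $a$ so that $L_pP=-\kappa_p-1$.

The function $\psi:=P\,\chi(1+k^{-1}\log|x|)$ is smooth, is supported in $\{|x|\le e^k\}$, and satisfies $|L_q\psi|\le C/k$. Put $\phi:=\psi+\|\psi\|_\infty\chi(|x|/R)$. Taking first $k$ and then $R\ge e^k$ large, we obtain $\phi\ge0$, $|L_q\phi|\le\kappa_q/2$ and $L_p\phi(0)=-\kappa_p-1$.

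Let $\varphi:=\delta^2\phi(\cdot/\delta)$ and $B:=B(0,3R\delta)$. On $\overline B$ we have $\nabla f=\nabla K(0)+O(\delta)$ and $D^2f=D^2K(0)-(D^2\phi)(x/\delta)+O(\delta)$. Therefore, for $s\in\{p,q\}$,
\[
|\nabla f|^{2-s}\Delta_sf=\Delta f+(s-2)\frac{D^2f\,\nabla f\cdot\nabla f}{|\nabla f|^2}=-\kappa_s-(L_s\phi)(x/\delta)+O(\delta),
\]
and any small $\delta$ will do.
\end{proof}

Such an $f$ has two useful properties. By the first variation, there is $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$ and
\begin{equation}\label{eq:notsuper}
\eta:=\frac1p\int_B\big(|\nabla f|^p-|\nabla(f+\psi)|^p\big)\,dx>0 .
\end{equation}
By convexity, every Lipschitz function $w\ne0$ with $0\le w\le\varphi$ satisfies
\begin{equation}\label{eq:fill}
\frac1q\int_B\big(|\nabla(f+w)|^q-|\nabla f|^q\big)\,dx\ge-\int_Bw\,\Delta_qf\,dx>0 .
\end{equation}
In the first two cases below, Remark~\ref{rem:approx} turns the example into one in $C_c^\infty$.

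\step{Case 1: $p<\min(q,n)$.} Apply Lemma~\ref{lem:dent} to $K=U_p$ at a point $x_0\ne0$ close to the origin, with $\varphi$ so small that $f\ge0$. Since $S^*U_p=U_p$, the Lipschitz function $w=S^{*,T}f-f$ satisfies $0\le w\le\varphi$. It is not zero, by \eqref{eq:notsuper} and Proposition~\ref{prop:max}. As $f\in V_q$, inequality \eqref{eq:fill} gives $\|\nabla S^{*,T}f\|_q>\|\nabla f\|_q$.

\step{Case 2: $q<\min(p,n)$.} Take $f=U_q$. The flux $\rho^{n-1}|U_q'|^{p-1}$ is positive near the origin. It tends to zero as $\rho\to\infty$ if $q>1$, and as $\rho\to1$ if $q=1$. Hence $\Delta_pf>0$ at some point where $\nabla f\ne0$. So $f$ is not a superminimizer of $\F_p$, and $S^{*,T}f\ne f$. By Remark~\ref{rem:approx} and Lemma~\ref{lem:decay}, $S^*f$ is a uniform limit of functions in $L^2+L^r$, so its superlevel sets at positive heights have finite measure. Lemma~\ref{lem:bubble} now gives $\|\nabla S^{*,T}f\|_q>\|\nabla f\|_q$.

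\step{Case 3: $p,q\ge n$ and $T<\infty$.} Let $\Phi$ be smooth and non-decreasing on $(0,\infty)$, equal to $\rho^{n+p-2}$ for $\rho\le1$ and constant for $\rho\ge2$. For $R\ge2$ define radial functions by $K(0)=K_R(0)=0$ and
\[
K'(\rho)=-\big(\Phi(\rho)\rho^{1-n}\big)^{1/(p-1)},\qquad K_R'(\rho)=\chi(\rho/R)K'(\rho).
\]
They are smooth and equal $-|x|^2/2$ on the unit ball. For $\rho\ge2$, the derivative $K'$ is a multiple of $\rho^{-(n-1)/(p-1)}$, so $K\to-\infty$ at infinity. Apply Lemma~\ref{lem:dent} to $K$ with $B$ inside the unit ball, and put $f=K-\varphi$ and $f_R=K_R-\varphi$. For large $R$, the function $f_R$ differs by a constant from a non-negative function in $C_c^\infty$.

Constants are now independent of $R$. We have $\Delta_pK_R=-\rho^{1-n}(\Phi\,\chi(\rho/R)^{p-1})'$. This is bounded and non-positive for $\rho\le2$, it is $O(R^{-n})$ for $R\le\rho\le2R$, and it vanishes elsewhere. Also $|\nabla f_R|\le C$ and $|D^2f_R|\le C/(1+|x|)$, and both vanish for $\rho\ge2R$. Since $p,q\ge2$, it follows that
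\[
\|(\Delta_pK_R)_+\|_2\le CR^{-n/2},\qquad\|\Delta_pf_R\|_2\le C,\qquad\|\Delta_qf_R\|_2=o(R^{n/2}).
\]
For $g\in\{K_R,f_R\}$, $s\in\{p,q\}$ and Lipschitz $w$, convexity gives
\begin{equation}\label{eq:convex}
\F_s(g+w)\ge\F_s(g)-\int w\,\Delta_sg\,dx .
\end{equation}
Put $e_R:=S^{*,T}K_R-K_R$ and $w_R:=S^{*,T}f_R-f_R$. By Lemma~\ref{lem:comparison}, Proposition~\ref{prop:max}(d) and \eqref{eq:convex},
\begin{equation}\label{eq:eR}
0\le w_R\le\varphi+e_R,\qquad\|e_R\|_2\le T\|(\Delta_pK_R)_+\|_2\le CTR^{-n/2}.
\end{equation}
Next, let $d(t):=\F_p(f_R)-\F_p(S_tf_R)$. By \eqref{eq:convex} and \eqref{eq:energy}, $d(t)\le C\|S_tf_R-f_R\|_2\le C\sqrt{t\,d(t)}$, so $d(t)\le Ct$. Use Proposition~\ref{prop:max}(e) with $\psi$ from \eqref{eq:notsuper} and a small $t\le T$. This gives a number $c_0>0$, independent of $R$, such that
\begin{equation}\label{eq:c0}
\int_Bw_R\,dx\ge\int_0^t(\eta-d(s))\,ds\ge c_0 .
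\end{equation}
Outside $B$ we have $w_R\le e_R$. Hence \eqref{eq:convex} yields
\[
\F_q(S^{*,T}f_R)-\F_q(f_R)\ge c_0\min_{\overline B}(-\Delta_qf)-\|e_R\|_2\|\Delta_qf_R\|_2,
\]
which is positive for large $R$.

\step{Case 4: $p\ge n$, $q>\frac{n(p-1)}{n-1}$ and $T=\infty$.} Keep the functions from Case~3. The condition on $q$ means that $f\in V_q$. The functions $S^*f_R$ are uniformly Lipschitz and lie between $f_R$ and $0$. Along a sequence $R\to\infty$ they converge locally uniformly to some $f+w$. Here $w\ge0$ is Lipschitz, and $w\ne0$ by \eqref{eq:c0}.

Fix $k>0$. The function $h:=(K+k)_+$ is Lipschitz with compact support, so Lemma~\ref{lem:decay} provides a finite $T_k$ with $S_th\le1$ for $t\ge T_k$. For large $R$ we have $f_R\le K_R\le h-k$, and therefore $S^*f_R\le S^{*,T_k}K_R\vee(1-k)$. Let $R\to\infty$, using \eqref{eq:eR}, and then $k\to\infty$. We find $f+w\le K$, that is, $w\le\varphi$. By \eqref{eq:fill} and $|\nabla f_R|\le|\nabla f|$, along our sequence,
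\[
\liminf_{R\to\infty}\F_q(S^*f_R)\ge\F_q(f+w)>\F_q(f)\ge\sup_R\F_q(f_R).
\]

\subsection{Exponents slightly above $p$}
Let $2\le n<p$ and $T=\infty$, and put $\kappa:=1-c(n,p)^p>0$. Constants again depend only on $n$ and $p$. We first localize Theorem~\ref{thm:constant}.

\begin{lemma}\label{lem:localgain}
Let $f\in V_p$ be bounded and Lipschitz, let $B=B(x_0,\varrho)$ and $\mu>0$, and suppose that $|f(y)-f(x_0)|\le\mu(\varrho+|y-x_0|)$ for all $y$. Then there is a Lipschitz function $v$ with $f\le v\le S^*f$ and $v=f$ outside $3B$ such that
\[
\int_{3B}\big(|\nabla v|^p-|\nabla f|^p\big)\,dx\le-\kappa\int_B|\nabla f|^p\,dx+C\mu^p|B| .
\]
\end{lemma}

\begin{proof}
By the symmetries of $S^*$ we may assume that $B=B(0,1)$, $\mu=1$ and $|f(y)|\le1+|y|$. Let $\zeta:=(3-|y|)_+$. By Lemma~\ref{lem:decay} and Proposition~\ref{prop:local}(b), there are $t_0$ and a ball $B'\supset3B$ such that $S_t\zeta\le\frac12$ for $t\ge t_0$ and $S_t\zeta$ vanishes outside $B'$ for $t\le t_0$. By Lemma~\ref{lem:cone}(a), there is $H=H(n,p)>4$ with $S_tf\ge-H/2$ on $[0,t_0]\times\overline{B'}$. Put
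\[
h:=H(\zeta-1),\qquad\tilde f:=(f\wedge h)\vee(-H),\qquad t_1:=H^{2-p}t_0\le t_0 .
\]
Then $\tilde f\le f$ on $B'$, and $S_t\tilde f\le S_th=H(S_{H^{p-2}t}\zeta-1)$. For $t\le t_1$ we thus have $S_t\tilde f\le-H<S_tf$ on $\partial B'$, and so $S_t\tilde f\le S_tf$ in $B'$ by comparison. For $t\ge t_1$ we have $S_t\tilde f\le-H/2\le f$ in $B'$. Hence $S^*\tilde f\le S^*f$ in $B'$.

The set $E:=\{y\in3B:f(y)<h(y)\}$ contains $B$. We have $\tilde f=f$ on $E$, $\tilde f=h$ outside $E$, and $f=h$ on $\partial E$. Define $v:=S^*\tilde f\wedge h$ on $E$ and $v:=f$ elsewhere. Then $v$ is Lipschitz and $f\le v\le S^*f$. Theorem~\ref{thm:constant} applies to the compactly supported function $\tilde f+H$, and gives
\[
\int_E|\nabla v|^p\le(1-\kappa)\|\nabla\tilde f\|_p^p+\|\nabla h\|_p^p\le(1-\kappa)\int_E|\nabla f|^p+2\|\nabla h\|_p^p .\qedhere
\]
\end{proof}

To complete the proof of (iii), we use Lipschitz truncation and integrate over the levels, in the manner of Lewis \cite{Lew}. By Remark~\ref{rem:approx} we may assume that $0\ne f\in C_c^\infty$. Put $u^*:=S^*f$ and $\Lambda:=\Lambda_f\vee\Lambda_{u^*}$. Fix $\lambda>0$ and let $\Omega:=\{\Lambda>\lambda\}$. Take a Whitney covering of $\Omega$ by balls $B_i=B(x_i,\frac1{10}\dist(x_i,\Omega^c))$ such that no point lies in more than $m=m(n)$ of the balls $3B_i$. By \eqref{eq:morrey}, Lemma~\ref{lem:localgain} applies to each $B_i$ with $\mu=20\lambda$ and gives a function $v_i$. For a finite set $I$ of indices put
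\[
v:=f+\frac1m\sum_{i\in I}(v_i-f),\qquad g(y):=\sup_{z\notin\Omega}\big(u^*(z)-\lambda|y-z|\big).
\]
At each point at most $m$ summands are active. So $f\le v\le u^*$, and by convexity
\[
|\nabla v|^p-|\nabla f|^p\le\frac1m\sum_{i\in I}\big(|\nabla v_i|^p-|\nabla f|^p\big)\quad\text{a.e.}
\]
The function $g$ is $\lambda$-Lipschitz, and by \eqref{eq:morrey} it satisfies $g\le u^*$, with equality outside $\Omega$. Corollary~\ref{cor:min}, applied to $v\vee g$, gives $\int_\Omega|\nabla u^*|^p\le\int_\Omega|\nabla v|^p+\lambda^p|\Omega|$. Letting $I$ exhaust the indices, we obtain
\[
\int_{\{\Lambda>\lambda\}}|\nabla u^*|^p\le\Big(1-\frac\kappa m\Big)\int_{\{\Lambda>\lambda\}}|\nabla f|^p+C\lambda^p|\{\Lambda>\lambda\}| .
\]
Let $q=p+\gamma$ with $0<\gamma<1$. Multiply by $\gamma\lambda^{\gamma-1}$ and integrate over $\lambda>0$. Since $|\nabla u^*|\le\Lambda$, this yields
\[
\|\nabla u^*\|_q^q\le\Big(1-\frac\kappa m\Big)\int\Lambda^\gamma|\nabla f|^p+C\gamma\int\Lambda^q .
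\]
The number $Y:=\max(\|\nabla f\|_q,\|\nabla u^*\|_q)$ is finite, because both gradients lie in $L^p\cap L^\infty$. Moreover $\|\Lambda\|_q\le CY$. By H\"older's inequality,
\[
\|\nabla u^*\|_q^q\le\big((1-\kappa/m)C^\gamma+C\gamma\big)Y^q .
\]
The factor is less than $1$ for $\gamma<\eps(n,p)$. This forces $\|\nabla u^*\|_q<Y=\|\nabla f\|_q$, and Theorem~\ref{thm:q} is proved.\qed

\section{Quadratic energies and the Poisson maximal function}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
By the maximal theorem for symmetric sub-Markovian semigroups, $\sup_{t>0}|e^{tL}f|\in L^2$; see \cite[Chapter~III]{Ste} and \cite{Cow}. By subordination, this function also dominates $P_tf:=e^{-t(-L)^{1/2}}f$. So $H^*f,P^*f\in L^2$. The bound for $H^*f$ is Theorem~\ref{thm:abstract} for $\F=\frac12\E$, extended by $\infty$ outside the form domain.

Let $\eps>0$ and $u(t):=P_{t+\eps}f$. This curve is smooth with values in $L^2$, and $\ddot u=-Lu\in\partial\F(u)$. Define $N$ by \eqref{eq:N} with $v=u(0)$. For a.e.\ $x$, the function $u(\cdot,x)$ has an absolutely continuous derivative on $[0,T]$. Fix such an $x$. Each component of $\{t\in[0,T]:\dot u>0\}$ meets $\{u=N\}$ either not at all or in a final segment with endpoints $a\le b$. By \eqref{eq:Ndot}, this segment contributes $\frac12\dot u(b)^2-\frac12\dot u(a)^2$ to $\int_0^T\ddot u\dot N\,dt$. We have $\dot u(b)=0$ unless $b=T$, and if $\dot u(0)>0$, then one segment starts at $0$. Therefore
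\[
\int_0^T\ddot u\,\dot N\,dt\le\tfrac12\dot u(T)^2-\tfrac12(\dot u(0)_+)^2 .
\]
Integrate over $X$ and apply Lemma~\ref{lem:chain}. Since $\E(u(0))=\|\dot u(0)\|_2^2$ and $\dot u(0)=-P_\eps(-L)^{1/2}f$, we obtain
\[
\E\Big(\max_{\eps\le t\le T+\eps}P_tf\Big)\le\big\|\big(P_\eps(-L)^{1/2}f\big)_+\big\|_2^2+\|\dot u(T)\|_2^2 .
\]
The spectral theorem gives $\|\dot u(T)\|_2\le\|f\|_2/T$. As $T\to\infty$ and $\eps\to0$, the maxima converge to $P^*f$ in $L^2$, and lower semicontinuity concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~M. Aldaz and J.~P\'erez L\'azaro. Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities. \emph{Trans. Amer. Math. Soc.}, 359:2443--2461, 2007.

\bibitem{Aub} T.~Aubin. Probl\`emes isop\'erim\'etriques et espaces de Sobolev. \emph{J. Differential Geometry}, 11:573--598, 1976.

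\bibitem{Bar} L.~Barth\'elemy. Invariance d'un convexe ferm\'e par un semi-groupe associ\'e \`a une forme non-lin\'eaire. \emph{Abstr. Appl. Anal.}, 1:237--262, 1996.

\bibitem{BF} M.~Bonforte and A.~Figalli. Total variation flow and sign fast diffusion in one dimension. \emph{J. Differential Equations}, 252:4455--4480, 2012.

\bibitem{BES} S.~Bortz, M.~Egert, and O.~Saari. Sobolev contractivity of gradient flow maximal functions. arXiv:1910.13150, 2019. Published in \emph{Adv. Calc. Var.}, doi:10.1515/acv-2023-0026.

\bibitem{Bre} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{BCNO} A.~Briani, A.~Chambolle, M.~Novaga, and G.~Orlandi. On the gradient flow of a one-homogeneous functional. \emph{Confluentes Math.}, 3:617--635, 2011.

\bibitem{CFS} E.~Carneiro, R.~Finder, and M.~Sousa. On the variation of maximal operators of convolution type II. \emph{Rev. Mat. Iberoam.}, 34:739--766, 2018.

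\bibitem{CS} E.~Carneiro and B.~F. Svaiter. On the variation of maximal operators of convolution type. \emph{J. Funct. Anal.}, 265:837--865, 2013.

\bibitem{CW} E.~Carneiro and J.~Weigt. On the variation and asymptotics of maximal functions. arXiv:2610.18544, 2026.

\bibitem{CG} F.~Cipriani and G.~Grillo. Nonlinear Markov semigroups, nonlinear Dirichlet forms and applications to minimal surfaces. \emph{J. Reine Angew. Math.}, 562:201--235, 2003.

\bibitem{Cow} M.~Cowling. Harmonic analysis on semigroups. \emph{Ann. of Math. (2)}, 117:267--283, 1983.

\bibitem{DH} J.~I. D\'{\i}az and M.~A. Herrero. Estimates on the support of the solutions of some nonlinear elliptic and parabolic problems. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 89:249--258, 1981.

\bibitem{DiB} E.~DiBenedetto. \emph{Degenerate parabolic equations}. Springer, New York, 1993.

\bibitem{DF84} E.~DiBenedetto and A.~Friedman. Regularity of solutions of nonlinear degenerate parabolic systems. \emph{J. Reine Angew. Math.}, 349:83--128, 1984.

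\bibitem{DF85} E.~DiBenedetto and A.~Friedman. H\"older estimates for nonlinear degenerate parabolic systems. \emph{J. Reine Angew. Math.}, 357:1--22, 1985.

\bibitem{Kin} J.~Kinnunen. The Hardy--Littlewood maximal function of a Sobolev function. \emph{Israel J. Math.}, 100:117--124, 1997.

\bibitem{Lew} J.~L. Lewis. On very weak solutions of certain elliptic systems. \emph{Comm. Partial Differential Equations}, 18:1515--1537, 1993.

\bibitem{Long} Z.~Long. Endpoint gradient bounds for centered convex maximal operators and probability kernels. arXiv:2610.35760, 2026.

\bibitem{OAI} OpenAI. An endpoint gradient bound for the centered disk maximal operator. Preprint, github.com/openai/math, 2026.

\bibitem{Ste} E.~M. Stein. \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}. Princeton University Press, Princeton, 1970.

\bibitem{Tal} G.~Talenti. Best constant in Sobolev inequality. \emph{Ann. Mat. Pura Appl. (4)}, 110:353--372, 1976.

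\end{thebibliography}

\end{document}
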